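\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Claim}{Claim}[section]
\newtheorem{Conjecture}{Conjecture}
\def\ol{\overline}
\def\ex{{\rm ex}}
\def\cex{\overline{\rm ex}}
\def\eps{\varepsilon}

\begin{document}
\title{Tur\'an numbers of dense graphs: disjoint cliques are the worst case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $n$-vertex graph with no copy of $F$. Let $p_1\ge\dots\ge p_k$, and let $F$ be any graph on $N=p_1+\dots+p_k$ vertices in which no $j$ vertices dominate more than $p_1+\dots+p_j$ vertices. For fixed $k$ and large $N$, we prove that $\ex(n,F)\le \ex(n,K_{p_1}\cup\dots\cup K_{p_k})+o(n^2/N)$ for all $n\ge N$, and we find the right side to the same accuracy. This follows from a degree sequence condition for containing $F$ that is asymptotically best possible. For large $m$ and $km\le n\le(2k-1-\eta)m$ we remove the error term: $kK_m$ has the largest Tur\'an number among all graphs with $km$ vertices and maximum degree less than $m$.
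\end{abstract}
\maketitle

\section{Introduction}

A graph with no subgraph isomorphic to $F$ is called \emph{$F$-free}, and the Tur\'an number $\ex(n,F)$ is the largest number of edges of an $F$-free graph on $n$ vertices. Write $T_{n,q}$ for the balanced complete $q$-partite graph of order $n$. The subject begins with the following result.

\begin{thm}[\cite{Turan}]
If $n\ge p\ge2$, then $\ex(n,K_p)=e(T_{n,p-1})$.
\end{thm}

We use $\cup$ for disjoint union, $kK_m$ for $k$ disjoint copies of $K_m$, and $\ol G$ for the complement of $G$. When $F$ is large, it is more informative to count missing edges. So we put
$$\cex(n,F)=\binom n2-\ex(n,F)=\min\{e(G): |V(G)|=n\text{ and $\ol G$ is $F$-free}\}.$$

Much work has gone into the case where $F$ is a disjoint union of cliques. Erd\H{o}s and Gallai~\cite{EG} settled $kK_2$. Moon~\cite{Moon} and Simonovits~\cite{Sim} settled $kK_m$ for large $n$. Linearly many triangles were treated in~\cite{ABHP}, and linearly many copies of $K_4$, asymptotically, in~\cite{HHLZ}. For a few cliques of unrestricted size, $\ex(n,4K_m)$ was found in~\cite{KPZ}. Kostochka, Peng, Xiang and Zhang~\cite{KPXZ} solved the problem for any three cliques; their paper also surveys the case of two cliques. Their result has the following shape.

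\begin{thm}[\cite{KPXZ}]\label{three}
Let $p\ge q\ge r\ge2$ and $s=n-p-q-r+1\ge2$. Then $\cex(n,K_p\cup K_q\cup K_r)$ is equal to $5s$, to $3(s+r)$, or to $e(\ol T_{n-c,p-1})$, where $c$ counts how many of $q,r$ equal $p$.
\end{thm}

They determined which value applies for each $n$, as well as the extremal graphs. They also conjectured that, for $k$ cliques, if $\ol G$ contains the $k-1$ largest ones and $e(G)<(2k-1)s$, then it contains all $k$. Here $s-1$ is the number of spare vertices.

Under degree conditions, disjoint cliques are believed to be the hardest graphs to embed. Bollob\'as and Eldridge~\cite{BE} and Catlin~\cite{Catlin} conjectured that $\ol G$ contains $F$ whenever both graphs have $N$ vertices and $(\Delta(F)+1)(\Delta(G)+1)\le N+1$. Weaker forms appear in~\cite{SS,BKN}. Lin and Yang~\cite{LY} recently proved the conjecture when one maximum degree is bounded and $N$ is large. Under conditions on the number of edges, Alon and Yuster~\cite{AY} found $\ex(N,F)$ for sparse spanning $F$. We know of no sharp bound on $\ex(n,F)$ for general graphs $F$ of linear maximum degree.

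We prove such bounds. They show that the formulas for a bounded number of cliques govern all graphs, whatever their structure. For $j\ge1$, define
$$c_j(F)=\max_{x_1,\dots,x_j\in V(F)}\bigl|N[x_1]\cup\dots\cup N[x_j]\bigr|,\qquad
w_j(G)=\sum_{v\in V(G)}\min\Bigl\{1,\frac{j}{d(v)+1}\Bigr\}.$$
Thus $c_j(F)$ is the largest number of vertices that $j$ vertices can dominate, and $c_j(F)\le j(\Delta(F)+1)$. The sum $w_1$ is the bound of Caro~\cite{Caro} and Wei~\cite{Wei} for independent sets. The sum $w_j$ is the bound of Alon, Kahn and Seymour~\cite{AKS} for induced $(j-1)$-degenerate subgraphs. Our main theorem is the following.

\begin{thm}\label{main}
For all $k\ge1$ and $\eps>0$ there is $N_0$ with the following property. Let $F$ be a graph on $N\ge N_0$ vertices, and let $G$ be a graph of any order such that
$$w_j(G)\ge c_j(F)+\eps N\quad\text{for }1\le j<k,\qquad\text{and}\qquad w_k(G)\ge(1+\eps)N.$$
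Then $\ol G$ contains $F$.
\end{thm}

If $F$ and $G$ are both disjoint unions of cliques, then the inequalities $w_j(G)\ge c_j(F)$ are the conditions of the Gale--Ryser theorem~\cite{Gale,Ryser}, and they are necessary. Theorem~\ref{main} says that they remain asymptotically sufficient for arbitrary graphs. By Lemma~\ref{sharp}, when $F$ is a union of cliques, no condition that bounds the degrees of $G$ from above can do essentially better.

Given integers $p_1\ge\dots\ge p_k\ge1$, let $P_j=p_1+\dots+p_j$ and
$$f(n)=\min_{1\le j\le k}f_j(n),\qquad\text{where}\quad f_j(n)=\max_{t\in\mathbb Z,\ t\ge 2j-1}\ t\Bigl(n-\frac{(t+1)P_j}{2j}\Bigr).$$
The term with $t=2j-1$ is $(2j-1)(n-P_j)$. Up to lower order terms, this gives the values $5s$ and $3(s+r)$ of Theorem~\ref{three}, and $f_1$ gives the third value.

\begin{thm}\label{asym}
For all $k\ge1$ and $\eps>0$ there is $N_0$ with the following property. Let $p_1\ge\dots\ge p_k\ge1$ and $n\ge N=P_k\ge N_0$. If $F$ has $N$ vertices and $c_j(F)\le P_j$ for all $j\le k$, then
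$$\cex(n,F)\ge f(n)-\frac{\eps n^2}N,\qquad\text{while}\qquad \cex(n,K_{p_1}\cup\dots\cup K_{p_k})\le f(n)+\frac{\eps n^2}N.$$
\end{thm}

The union of cliques is itself an admissible $F$, so its Tur\'an number is determined up to the error term. Once $n/N$ is bounded away from $1$, the main term $f(n)$ has order $n^2/N$.

The next theorem extends the bound $(2k-1)s$ to arbitrary $F$, with no error term in the number of edges. Its hypothesis on $w_1,\dots,w_{k-1}$ replaces the assumption in~\cite{KPXZ} that the first $k-1$ cliques are present.

\begin{thm}\label{edges}
For all $k\ge2$ and $\eta>0$ there is $N_0$ with the following property. Let $F$ be a graph on $N\ge N_0$ vertices with $c_{k-1}(F)\le(1-\eta)N$. Let $G$ be an $n$-vertex graph with $w_j(G)\ge c_j(F)+\eta N$ for $1\le j<k$. If $e(G)<(2k-1)(n-N+1)$, then $\ol G$ contains $F$.
\end{thm}

\begin{thm}\label{exact}
For all $k\ge2$ and $\eta>0$ there is $m_0$ such that the following holds whenever $m\ge m_0$ and $km\le n\le(2k-1-\eta)m$. Every graph $F$ with $km$ vertices and $\Delta(F)\le m-1$ satisfies
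$$\ex(n,F)\le\ex(n,kK_m).$$
Moreover, if $s=n-km+1\ge(k-1)(k-2)$, then $\cex(n,kK_m)=(2k-1)s$.
\end{thm}

These bounds cannot be obtained by deleting vertices of $G$ until $\Delta(G)\le k-1$ and then applying~\cite{LY}. A union of stars $K_{1,k}$ needs one deletion for every $k$ edges, whereas we can afford only one for every $2k-1$ edges. Our proofs do not use~\cite{LY}.

The key idea is to take the vertices of $G$ in random order, as in~\cite{Caro,Wei,AKS}, and send them greedily to clusters of a regular partition of $F$. Each cluster has a priority, and Brouwer's fixed point theorem supplies priorities under which every cluster is filled. The inequality for $w_j$ is what prevents a set of about $c_j(F)$ vertices from being left short.

Section~\ref{not} collects notation and the results we quote. In Section~\ref{cover} we cover almost all of $F$, and Section~\ref{help} contains four lemmas on the sums $w_j$. Theorems~\ref{main} and~\ref{asym} are proved in Sections~\ref{pmain} and~\ref{pasym}, and Theorems~\ref{edges} and~\ref{exact} in Section~\ref{pexact}. Section~\ref{rem} discusses what remains open.

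\section{Notation and definitions}\label{not}

We write $d(v)$ for the degree of $v$, $N[v]$ for its closed neighborhood, and $\alpha(G)$ for the independence number. A set $X$ \emph{dominates} the vertices of $N[X]=\bigcup_{x\in X}N[x]$.

A \emph{placement} of $G$ in $F$ is an injection from a subset of $V(G)$ to $V(F)$ that sends no edge of $G$ to an edge of $F$. It \emph{covers} the vertices in its image. The inverse of a placement that covers $V(F)$ embeds $F$ in $\ol G$.

An \emph{ordered graph} is a graph with a linear order on its vertices. For an ordered graph $G$, let $b_j(G)$ be the number of vertices with fewer than $j$ earlier neighbors. Deleting a vertex lowers $b_j$ by at most one, and the same is true of $w_j$. A path is \emph{increasing} if its vertices appear along it in increasing order. A vertex is \emph{$L$-deep} if it is the last vertex of an increasing path with $L$ edges. Note that every later neighbor of an $L$-deep vertex is $L$-deep.

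A pair $(A,B)$ of disjoint vertex sets is \emph{$\rho$-regular} if all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge\rho|A|$ and $|B'|\ge\rho|B|$ span an edge density within $\rho$ of that of $(A,B)$. The definition immediately gives the following.
\begin{equation}\label{reg}
\parbox{0.85\linewidth}{\it If $(A,B)$ is $\rho$-regular with density at least $d$, and $U\subseteq B$ has $|U|\ge\rho|B|$, then at most $\rho|A|$ vertices of $A$ have fewer than $(d-\rho)|U|$ neighbors in $U$.}
\end{equation}

We use Szemer\'edi's regularity lemma in the form below. It follows from the usual form, applied with a smaller parameter, by moving to $V_0$ the clusters that lie in many irregular pairs.

\begin{thm}[\cite{Sz}]\label{szem}
For every $\rho>0$ there is $r_0$ such that every graph on $N\ge r_0$ vertices has a vertex partition $V_0,V_1,\dots,V_r$ with $1/\rho\le r\le r_0$, $|V_0|\le\rho N$ and $|V_1|=\dots=|V_r|$, in which each of $V_1,\dots,V_r$ forms a $\rho$-regular pair with all but at most $\rho r$ of the others.
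\end{thm}

\begin{thm}[\cite{McD}]\label{mcd}
Let $X$ be a function of $n$ independent random variables such that changing one variable changes $X$ by at most $c$. Then $\Pr(|X-\mathbb EX|\ge a)\le2\exp(-2a^2/(nc^2))$ for all $a>0$.
\end{thm}

\section{Covering almost all vertices}\label{cover}

\begin{thm}\label{almost}
For all integers $k,L\ge1$, $K\ge2$ and every $0<\eps\le1$ there is $N_0$ with the following property. Let $F$ have $N\ge N_0$ vertices. Let $G$ be an ordered graph with at most $(K+1)N$ vertices, $\Delta(G)\le K$, and no $L$-deep vertex. If
$$b_j(G)\ge c_j(F)+\eps N\quad\text{for }1\le j<k,\qquad\text{and}\qquad b_k(G)\ge(1+\eps)N,$$
then some placement of $G$ in $F$ covers at least $(1-\eps)N$ vertices.
\end{thm}

\begin{proof}
Deleting the vertices with at least $k$ earlier neighbors does not lower $b_1,\dots,b_k$, so we assume that there are none. Put $c_j=c_j(F)$ for $j<k$, and $c_k=N$. Then $b_j(G)\ge c_j+\eps N$ for all $j\le k$. Let
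$$d=\frac\eps4,\qquad \xi=\frac\eps4\Bigl(\frac d2\Bigr)^{k-1},\qquad\beta=\frac{\eps}{4K},$$
and choose $\rho>0$ with $\rho\le\min\{\xi,\eps/(8k)\}$ and $(K\rho/\xi)^\beta\le2^{-k-2}$.

Apply Theorem~\ref{szem} to $\ol F$, and let $\ell$ be the common size of the clusters $V_1,\dots,V_r$. Call $i,i'\in[r]$ \emph{compatible} if $i\ne i'$ and the pair $(V_i,V_{i'})$ is $\rho$-regular with density at least $d$ in $\ol F$.

\begin{Claim}\label{c1}
Let $1\le j<k$, and let $I\subseteq[r]$ with $|I|\le j$. If $S\subseteq[r]$ and $|S|\ell>c_j+\eps N/2$, then some element of $S$ is compatible with every element of $I$.
\end{Claim}

\begin{proof}
Suppose not. The clusters that are indexed by $I$, or form an irregular pair with such a cluster, contain at most $k(\rho r+1)\ell\le2k\rho N$ vertices. Let $Y$ be the union of the other clusters indexed by $S$. Each cluster in $Y$ has density greater than $1-d$ in $F$ to some $V_i$ with $i\in I$.

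Pick a uniformly random vertex from each $V_i$ with $i\in I$. The expected number of vertices of $Y$ that they dominate in $F$ is at least $(1-d)|Y|$. Hence $|Y|\le c_j+dN$, and $|S|\ell\le c_j+dN+2k\rho N\le c_j+\eps N/2$, a contradiction.
\end{proof}

Choose $\Lambda$ with $re^{-\Lambda/r}\le\eps/5$. For $\lambda\in[0,\Lambda]^r$, we label the vertices of $G$ randomly, in increasing order. When $v$ is reached, let $A(v)$ be the set of those $i\in[r]$ that are compatible with the labels of all labeled earlier neighbors of $v$. If $A(v)=\emptyset$, then $v$ stays unlabeled. Otherwise $v$ receives the label $i\in A(v)$ with probability proportional to $e^{\lambda_i}$. In every outcome, adjacent labeled vertices have compatible labels. Let $\mu_i(\lambda)$ be the expected number of vertices with label $i$. This is a continuous function of $\lambda$.

\begin{Claim}\label{c2}
There is $\lambda\in[0,\Lambda]^r$ such that $\mu_i(\lambda)\ge\ell$ for all $i\in[r]$.
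\end{Claim}

\begin{proof}
Map the cube $[0,\Lambda]^r$ to itself by replacing each $\lambda_i$ with the point of $[0,\Lambda]$ nearest to $\lambda_i+\ell-\mu_i(\lambda)$. By Brouwer's theorem, this map has a fixed point $\lambda$. At this point,
\begin{equation}\label{fix}
\mu_i<\ell\ \text{ implies }\ \lambda_i=\Lambda,\qquad\text{and}\qquad\lambda_i>0\ \text{ implies }\ \mu_i\le\ell.
\end{equation}

Suppose that some $\mu_i$ is less than $\ell$, so that some coordinate of $\lambda$ equals $\Lambda$. If no coordinate is $0$, let $S=[r]$. Otherwise, two consecutive values among the coordinates differ by at least $\Lambda/r$, and we let $S$ index the coordinates above this gap. In both cases $S\ne\emptyset$, and~\eqref{fix} gives
\begin{equation}\label{up}
\sum_{i\in S}\mu_i\le|S|\ell .
\end{equation}
Also, whenever $A(v)$ meets $S$, the label of $v$ lies in $S$ with probability at least $1-re^{-\Lambda/r}\ge1-\eps/5$.

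Let $j\in[k]$ be least such that $|S|\ell\le c_j+\eps N/2$. It exists because $c_k=N$. If $v$ has fewer than $j$ earlier neighbors, then $A(v)$ meets $S$ in every outcome. Indeed, this is trivial for $j=1$, and for $j\ge2$ it follows from the minimality of $j$ and Claim~\ref{c1} applied to $j-1$. Therefore
$$\sum_{i\in S}\mu_i\ge\Bigl(1-\frac\eps5\Bigr)b_j(G)\ge\Bigl(1-\frac\eps5\Bigr)(c_j+\eps N)>c_j+\frac{\eps N}2\ge|S|\ell,$$
which contradicts~\eqref{up}.
\end{proof}

Fix this $\lambda$. We may generate the labeling from independent uniform variables, one for each vertex $v$, which together with $A(v)$ determines the label of $v$. Changing the variable of $v$ affects only the vertices reachable from $v$ along increasing paths, and there are at most $K^L$ of them. Since $r\le r_0$ and $N$ is large, Theorem~\ref{mcd} gives an outcome in which every label is used at least $(1-\eps/4)\ell$ times. For each $i$, keep a set $X_i$ of exactly $\lfloor(1-\eps/4)\ell\rfloor$ vertices with label $i$, and discard all other vertices of $G$.

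We now place $X_i$ in $V_i$. The argument below, with its union bound over the possible sets of free vertices, is a simple case of the method used for blow-up lemmas~\cite{KSS,ABHKP}. Process the kept vertices in increasing order. For $v\in X_i$, let $C(v)$ be the set of vertices of $V_i$ that are adjacent in $\ol F$ to the images of all placed earlier neighbors of $v$. If $C(v)$ contains at least $\xi\ell$ uncovered vertices, send $v$ to one of them, chosen uniformly at random. Otherwise $v$ \emph{fails} and is not placed. The result is always a placement.

\begin{Claim}\label{c3}
With positive probability, at most $\eps\ell/4$ vertices of each $X_i$ fail.
\end{Claim}

\begin{proof}
Fix $i$ and a set $U\subseteq V_i$ with $|U|\ge\eps\ell/4$. For each $v\in X_i$, keep track of a set $U_v$ that is initially $U$. Whenever an earlier neighbor $u$ of $v$ is sent to a vertex $x$, replace $U_v$ by $U_v\cap N_{\ol F}(x)$. Say that $u$ \emph{spoils} $v$ if this is the first step at which $U_v$ drops below $d/2$ times its previous size. There are at most $k-1$ steps for $v$. So, as long as $v$ is not spoiled, $|U_v|\ge\xi\ell\ge\rho\ell$. In particular,
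\begin{equation}\label{spoil}
|C(v)\cap U|\ge\xi\ell\quad\text{if $v$ is never spoiled.}
\end{equation}

The labels of $u$ and $v$ are compatible, $\rho\le d/2$, and the image of $u$ is chosen among at least $\xi\ell$ vertices. By~\eqref{reg}, conditionally on any history, $u$ spoils some vertex of $X_i$ with probability at most $K\rho/\xi$. At most $k\ell$ vertices have a later neighbor in $X_i$. Hence the probability that at least $\beta\ell$ of them spoil a vertex of $X_i$ is at most
$$2^{k\ell}(K\rho/\xi)^{\beta\ell}\le2^{-2\ell}.$$
There are at most $r2^\ell<2^{2\ell}$ choices of $(i,U)$. So, with positive probability, for every choice at most $K\beta\ell=\eps\ell/4$ vertices of $X_i$ are spoiled.

Take such an outcome, and let $U$ be the set of vertices of $V_i$ that are uncovered at the end. Then $|U|\ge\eps\ell/4$. A vertex $v\in X_i$ that fails has $|C(v)\cap U|<\xi\ell$, so by~\eqref{spoil} it is spoiled for this $U$.
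\end{proof}

By Claim~\ref{c3}, some placement covers at least $r((1-\eps/2)\ell-1)$ vertices. As $r\ell\ge(1-\rho)N$, this is at least $(1-\eps)N$.
\end{proof}

\section{Helpful lemmas}\label{help}

Our first lemma bounds the maximum degree at little cost.

\begin{lemma}\label{del}
Let $K\ge k$ and $\alpha(G)<N$. Obtain $G_1$ from $G$ by deleting a vertex of maximum degree for as long as that degree exceeds $K$. Then $G_1$ has at most $(K+1)N$ vertices, and $w_j(G_1)\ge w_j(G)-k^3N/K^2$ for all $j\le k$.
\end{lemma}

\begin{proof}
The first assertion holds because $\Delta(G_1)\le K$ and $\alpha(G_1)<N$.

Consider a step that deletes a vertex $v$ of degree $d>K$, and suppose that $a$ neighbors of $v$ currently have degree less than $k$. The term of $v$ in $w_j$ is $j/(d+1)$. Each of its other $d-a$ neighbors has degree between $j$ and $d$, so its term grows by at least $j/(d(d+1))$. No term decreases. Thus $w_j$ drops by at most $ja/(d(d+1))\le ka/K^2$.

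A vertex of degree less than $k$ is never deleted, and it contributes to $a$ in fewer than $k$ steps. Since $\alpha(G_1)<N$, the graph $G_1$ has at most $kN$ vertices of degree less than $k$. So the values of $a$ sum to at most $k^2N$.
\end{proof}

\begin{lemma}\label{order}
For all $k\ge1$, $K\ge2$ and $\tau>0$ there are $L\ge1$ and $c>0$ such that the following holds for large $N$. Let $G$ have at most $(K+1)N$ vertices and $\Delta(G)\le K$. In a uniformly random order of $V(G)$, we have $\mathbb E\,b_j(G)=w_j(G)$ for all $j$. Moreover, with probability at least $1-e^{-cN}$, at most $\tau N$ vertices are $L$-deep and $|b_j(G)-w_j(G)|\le\tau N$ for all $j\le k$.
\end{lemma}

\begin{proof}
The number of earlier neighbors of $v$ is uniform on $\{0,\dots,d(v)\}$, which gives the expectation. At most $K^L$ paths with $L$ edges end at a given vertex, and each is increasing with probability $1/(L+1)!$. Choose $L$ with $(K+1)K^L/(L+1)!\le\tau/2$. Then the expected number of $L$-deep vertices is at most $\tau N/2$.

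Generate the order by independent uniform times. Changing one time changes $b_j$ by at most $K+1$, and it changes the number of $L$-deep vertices by at most $K^{L+1}$. Now apply Theorem~\ref{mcd}.
\end{proof}

The next lemma passes from edges to the sums $w_j$.

\begin{lemma}\label{line}
Let $G$ have $n$ vertices, and let $t\ge2j-1$ be an integer. Then
\begin{equation}\label{l1}
w_j(G)\ge\frac{2j\,(tn-e(G))}{t(t+1)}.
\end{equation}
If exactly $q$ vertices of $G$ have degree outside $\{0,2k-2,2k-1\}$, then
\begin{equation}\label{l2}
w_k(G)\ge n-\frac{e(G)}{2k-1}+\frac q{4k^2}.
\end{equation}
\end{lemma}

\begin{proof}
For an integer $d\ge0$, let $g(d)=j(2t-d)/(t(t+1))$. Then $g(d)\le2j/(t+1)\le1$, and
$$\frac j{d+1}-g(d)=\frac{j(d-t)(d-t+1)}{t(t+1)(d+1)}\ge0.$$
Summing $g(d(v))$ over all $v$ gives~\eqref{l1}.

Now let $j=k$ and $t=2k-1$, so that $g(d)=1-d/(4k-2)$. If $d\ge1$, then $1-g(d)\ge1/(4k^2)$. If $d\notin\{2k-2,2k-1\}$, then the displayed difference is at least its value at $d=2k$, which is $1/(4k^2-1)$. This gives~\eqref{l2}.
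\end{proof}

If $G$ is a disjoint union of cliques, then $w_j(G)$ is the largest number of vertices in a union of $j$ independent sets. Hence
\begin{equation}\label{obst}
\parbox{0.85\linewidth}{\it if $G$ is a disjoint union of cliques and $w_j(G)<P_j$ for some $j\le k$, then $\ol G$ does not contain $K_{p_1}\cup\dots\cup K_{p_k}$.}
\end{equation}
Together with~\eqref{obst}, our last lemma shows that Theorem~\ref{main} is asymptotically best possible for every degree sequence of length $e^{o(N)}$. It is not needed in the proofs.

\begin{lemma}\label{sharp}
For every $n$-vertex graph $G$ there is a disjoint union of cliques $G^*$ on $V(G)$ such that $d_{G^*}(v)\le d_G(v)$ for all $v$, and $w_j(G^*)\le w_j(G)+j(1+\ln n)$ for all $j$.
\end{lemma}

\begin{proof}
List the vertices by nondecreasing degree, and cut the list into consecutive blocks $B_1,\dots,B_h$ as follows. If the first vertex of $B_i$ has degree $x_i-1$, then $|B_i|=x_i$, except that the last block may be smaller. Let the blocks be the cliques of $G^*$. No degree increases.

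For $i<h$, every vertex of $B_i$ has degree at most $x_{i+1}-1$ in $G$. So $B_i$ contributes $\min\{x_i,j\}$ to $w_j(G^*)$, and at least $\min\{x_i,j\}\,x_i/x_{i+1}$ to $w_j(G)$. The difference is at most $j(1-x_i/x_{i+1})\le j\ln(x_{i+1}/x_i)$. These bounds sum to at most $j\ln n$, and $B_h$ contributes at most $j$ to $w_j(G^*)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pmain}

We may assume that $\eps\le1$. We may also assume that $\alpha(G)<N$, since otherwise $\ol G$ contains $K_N$. Choose $K\ge2k$ with $k^3/K^2\le\eps/4$, and let $G_1$ be given by Lemma~\ref{del}. It has at least $w_k(G_1)\ge N$ vertices.

Put $\delta=\eps/(8(K+1))$. Since $\Delta(G_1)\le K$, there is an independent set $R$ in $G_1$ with $|R|=\lceil\delta N\rceil$. Let $G_2=G_1-N[R]$. For all $j\le k$,
$$w_j(G_2)\ge w_j(G)-\frac{\eps N}4-(K+1)\lceil\delta N\rceil\ge w_j(G)-\frac{\eps N}2.$$

Order $G_2$ by Lemma~\ref{order} with $\tau=\eps/8$, and delete its $L$-deep vertices. The resulting ordered graph $G_3$ has no $L$-deep vertex, and $b_j(G_3)\ge w_j(G)-3\eps N/4$ for all $j\le k$. Thus Theorem~\ref{almost} applies with $\delta$ in place of $\eps$. It gives a placement of $G_3$ that leaves at most $\delta N$ vertices of $F$ uncovered. The set $R$ is independent and has no neighbors in $G_3$, so we may cover these vertices arbitrarily by vertices of $R$. Hence $\ol G$ contains $F$.\qed

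\section{Proof of Theorem~\ref{asym}}\label{pasym}

Since $p_1\ge\dots\ge p_k$, we have $P_j\ge jN/k$ for all $j\le k$.

We start with the lower bound. Let $G$ have $n$ vertices and $e(G)<f(n)-\eps n^2/N$, and fix $j\le k$. Passing from $t-1$ to $t$ changes the expression in the definition of $f_j$ by $n-tP_j/j$. So its maximum is attained at $t=\max\{2j-1,\lfloor jn/P_j\rfloor\}$, and this value satisfies $t+1\le2kn/N$. By~\eqref{l1},
$$w_j(G)\ge P_j+\frac{2j}{t(t+1)}\cdot\frac{\eps n^2}N\ge P_j+\frac{\eps N}{2k^2}.$$
As $c_j(F)\le P_j$ and $P_k=N$, Theorem~\ref{main} shows that $\ol G$ contains $F$.

For the upper bound, fix $j\le k$. By~\eqref{obst}, it suffices to find an $n$-vertex disjoint union of cliques $G$ with $w_j(G)<P_j$ and $e(G)\le f_j(n)+\eps n^2/N$.

\medskip\noindent
{\bf Case 1:} $jn/P_j<2j-1$. Let $G$ consist of $x=\lfloor(n-P_j)/j\rfloor+1$ copies of $K_{2j}$ and isolated vertices. There is room for these copies, because $n<2P_j-P_j/j$ and $N$ is large. We have $w_j(G)=n-jx<P_j$ and
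$$e(G)=(2j-1)jx\le(2j-1)(n-P_j)+2k^2\le f_j(n)+2k^2.$$

\medskip\noindent
{\bf Case 2:} $jn/P_j\ge2j-1$. Let $q=\lceil P_j/j\rceil-1$ and $G=\ol T_{n,q}$. Then $w_j(G)\le jq<P_j$. The cliques of $G$ have $t$ or $t+1$ vertices, where $t=\lfloor n/q\rfloor$ satisfies $2j-1\le t\le2kn/N$. Since $q\ge P_j/j-1$,
$$e(G)=tn-\frac{qt(t+1)}2\le f_j(n)+\frac{t(t+1)}2\le f_j(n)+\frac{4k^2n^2}{N^2}.$$

In both cases the error is at most $\eps n^2/N$ when $N$ is large.\qed

\section{Proofs of Theorems~\ref{edges} and~\ref{exact}}\label{pexact}

\begin{proof}[\bf Proof of Theorem~\ref{edges}]
We may assume that $\eta\le1$ and $\alpha(G)<N$. Suppose that $\ol G$ is $F$-free. Choose $K\ge2k$ with $k^3/K^2\le\eta/2$. Deleting a vertex of degree greater than $K$ preserves the inequality $e(G)<(2k-1)(n-N+1)$. So, replacing $G$ by the graph $G_1$ of Lemma~\ref{del}, we may assume that this inequality holds, that $\Delta(G)\le K$ and $n\le(K+1)N$, and that
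\begin{equation}\label{s1}
w_j(G)\ge c_j(F)+\eta N/2\quad\text{for }1\le j<k.
\end{equation}

Let $q$ be the number of vertices with degree outside $\{0,2k-2,2k-1\}$. Since $e(G)$ is an integer, \eqref{l2} gives
\begin{equation}\label{s2}
w_k(G)\ge N-1+\frac1{2k-1}+\frac q{4k^2}.
\end{equation}
Put $\sigma=\eta/(100k^2)$. By~\eqref{s1} and Theorem~\ref{main}, we have $w_k(G)<(1+\sigma)N$. Then~\eqref{s2} yields $q\le\eta N/20$.

\begin{Claim}\label{iso}
$G$ has at least $\eta N/8$ isolated vertices.
\end{Claim}

\begin{proof}
Suppose that it has $z<\eta N/8$ of them. Let $y$ be the sum of $1/(d(v)+1)$ over the vertices of degree $2k-2$ or $2k-1$. For $j\le k+1$, these vertices contribute exactly $jy$ to $w_j(G)$. In particular, $ky\le w_k(G)<(1+\sigma)N$. By~\eqref{s1},
$$c_{k-1}(F)\le z+q+(k-1)y-\frac{\eta N}2\le\frac{k-1}kN-\frac{\eta N}4.$$
Among any $k$ vertices of $F$, one can be omitted while losing at most a $1/k$ fraction of the dominated set. Thus
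$$c_k(F)\le\frac k{k-1}\,c_{k-1}(F)\le\Bigl(1-\frac\eta4\Bigr)N,$$
and so $w_k(G)\ge c_k(F)+\eta N/5$ by~\eqref{s2}.

Also $ky\ge w_k(G)-z-q\ge N/2$, whence $w_{k+1}(G)\ge w_k(G)+y\ge(1+\frac1{3k})N$. Now Theorem~\ref{main}, with $k+1$ in place of $k$ and $\eps=\eta/(5k)$, shows that $\ol G$ contains $F$. This is a contradiction.
\end{proof}

Put $\zeta=\eta/20$ and $\tau=\eta\zeta/8$. Let $L$ be given by Lemma~\ref{order}, and put $\delta=\tau/(3K^L)$. In a random order of $G$,
$$w_k(G)=\mathbb E\,b_k(G)\le N-1+n\Pr(b_k(G)\ge N).$$
By~\eqref{s2}, the event $b_k(G)\ge N$ has probability at least $1/((2k-1)n)$, which exceeds $e^{-cN}$ for large $N$. So we can fix an order in which $b_k(G)\ge N$ and the conclusions of Lemma~\ref{order} hold. Let $W$ be the set of vertices with fewer than $k$ earlier neighbors. It contains all isolated vertices of $G$, and
$$N\le|W|\le(1+\sigma+\tau)N.$$

Next we reserve some vertices of $F$. Put each vertex of $F$ in a set $Z$ independently with probability $\zeta$. Any $k-1$ vertices of $F$ leave at least $\eta N$ vertices undominated. By Theorem~\ref{mcd} and a union bound, we can therefore choose $Z$ so that $\zeta N/2\le|Z|\le2\zeta N$ and
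\begin{equation}\label{res}
\text{any $k-1$ vertices of $F$ leave at least $\eta\zeta N/2=4\tau N$ vertices of $Z$ undominated.}
\end{equation}
Let $F'=F-Z$ and $N'=N-|Z|$.

Delete from $G[W]$ the vertices that are $L$-deep in $G$. At least $(1-\tau)N\ge N'+\lceil\delta N\rceil$ vertices remain. Then delete isolated vertices of $G$ until exactly $N'+\lceil\delta N\rceil$ vertices remain, and call the resulting ordered graph $G'$. Claim~\ref{iso} makes this possible, because the total number of vertices to be deleted from $W$ is at most
$$|W|-N'\le(\sigma+\tau+2\zeta)N<\eta N/8.$$
We have $b_k(G')\ge(1+\delta)N'$. For $j<k$, by~\eqref{s1},
$$b_j(G')\ge w_j(G)-\tau N-\eta N/8\ge c_j(F')+\delta N'.$$
By Theorem~\ref{almost}, some placement $\varphi$ of $G'$ in $F'$ covers at least $(1-\delta)N'$ vertices. The set $D$ of vertices of $G'$ that it does not place has size at most $3\delta N$.

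Let $D^*$ consist of $D$, the $L$-deep vertices in $W$, and all vertices reachable from $D$ along increasing paths in $G[W]$. A vertex of the last kind that is not $L$-deep is reached by a path with fewer than $L$ edges. Hence
$$|D^*|\le\tau N+K^L|D|\le2\tau N.$$
Moreover, if $v\in D^*$, then every later neighbor of $v$ in $W$ also lies in $D^*$.

Remove $D^*$ from the domain of $\varphi$, and then place the vertices of $D^*$ in increasing order. When $v\in D^*$ is reached, its placed neighbors all precede it, so there are at most $k-1$ of them. By~\eqref{res} and $|D^*|\le2\tau N$, some uncovered vertex of $Z$ is not dominated by their images. We send $v$ to that vertex.

We now have a placement of $G[W]$ in $F$ under which every unplaced vertex of $W$ is isolated in $G$. Since $|W|\ge N$, there are enough of these to cover the rest of $F$. So $\ol G$ contains $F$, a contradiction.
\end{proof}

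\begin{proof}[\bf Proof of Theorem~\ref{exact}]
Let $N=km$ and $s=n-N+1$. We have $c_j(F)\le jm$ for all $j$.

\medskip\noindent
{\bf Case 1:} $s\ge(k-1)(k-2)$. Let $G$ have $n$ vertices and $e(G)<(2k-1)s$. Then
$$(2k-2)n-e(G)>(2k-1)(km-1)-n\ge(2k-1)(k-1)m+\eta m-2k.$$
For $j<k$, we apply~\eqref{l1} with $t=2k-2$ and obtain
$$w_j(G)\ge jm+\frac{\eta m-2k}{(k-1)(2k-1)}\ge c_j(F)+\frac{\eta N}{3k^3}.$$
Since $c_{k-1}(F)\le(1-1/k)N$, Theorem~\ref{edges} shows that $\ol G$ contains $F$. Thus $\cex(n,F)\ge(2k-1)s$. This holds in particular for $F=kK_m$.

For the other direction, the case assumption lets us write $s=(k-1)x+ky$ with integers $x,y\ge0$. The graph $xK_{2k-1}\cup yK_{2k}$ has $(2k-1)s$ edges and at most $s+ks/(k-1)$ vertices. This number of vertices is at most $n$, because $s\le(k-1-\eta)m+1$. Add isolated vertices to obtain an $n$-vertex graph $G_0$. Then $w_k(G_0)=n-s<km$, so $\cex(n,kK_m)\le(2k-1)s$ by~\eqref{obst}.

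\medskip\noindent
{\bf Case 2:} $s<(k-1)(k-2)$. The graph formed by $K_{k+s}$ and isolated vertices shows that $\cex(n,kK_m)\le k^4$. Let $G$ have $n$ vertices and $e(G)<\cex(n,kK_m)$. Then $G$ has $k$ disjoint independent sets of size $m$. Their union induces a $k$-colorable graph $G'$ with $N$ vertices, at most $2k^4$ of which are not isolated in $G'$.

The minimum degree of $\ol F$ is at least $(1-1/k)N$. By the Erd\H{o}s--Stone theorem~\cite{ES}, for large $N$ the graph $\ol F$ contains a complete $k$-partite graph with parts of size $2k^4$. Place the non-isolated vertices of $G'$ there, and the other vertices of $G'$ arbitrarily. This covers $V(F)$, so $\ol G$ contains $F$. Hence $\cex(n,F)\ge\cex(n,kK_m)$.
\end{proof}

\section{Concluding remarks}\label{rem}

Our results have two limitations. First, the comparison with cliques is exact only in the range of Theorem~\ref{exact}. For larger $n$ the extremal graph $G$ may have almost no isolated vertices, and our exact argument needs linearly many. We expect the error term to be unnecessary there too.

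\begin{Conjecture}\label{conj1}
For every $k$ there is $m_0$ such that, if $m\ge m_0$ and $n\ge km$, then every graph $F$ with $km$ vertices and $\Delta(F)\le m-1$ satisfies $\ex(n,F)\le\ex(n,kK_m)$.
\end{Conjecture}

Theorem~\ref{asym} proves this up to an error of $o(n^2/m)$.

Second, $k$ is fixed, so our bounds are sharp only for graphs $F$ of linear maximum degree. The fixed point argument of Claim~\ref{c2} does not depend on this. The regularity lemma does, and so does the way we cover the last vertices of $F$. The following statement would be an edge version of the Bollob\'as--Eldridge--Catlin conjecture.

\begin{Conjecture}
In Conjecture~\ref{conj1}, the constant $m_0$ can be chosen independently of $k$.
\end{Conjecture}

\end{document}
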